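\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\polylog}{polylog}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Two-Dimensional Orthogonal Colored Range Counting\\ in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-dimensional orthogonal colored range counting asks us to store $n$ colored points on the plane so that the number of distinct colors in a query rectangle can be found quickly. We give new time-space tradeoffs for this problem on the word RAM. With space measured in words and $\epsilon>0$ any constant, they yield:
\begin{itemize}
\item $O(n)$ space and $O(\sqrt n\lg^{3/2+\epsilon}n)$ query time;
\item $O(n+(n/T)^2\lg^{3+\epsilon}n)$ space and $O(T)$ query time, for every $T\ge n^\epsilon$;
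\item $O(n^2/T^{2.14})$ space and $O(T)$ query time, for $\lg^{c_0}n\le T\le n^{1/43}$, where $c_0$ is a constant.
\end{itemize}
The best previous query time in linear space was $O(n^{3/4}\lg^\epsilon n)$. The fastest previous solution in near-linear space, due to Gao and He (ESA 2021), takes $O(n\lg^3n)$ words and $O(\sqrt n\lg^{5/2}n\lg\lg n)$ time; our first result improves both bounds at once. The third result applies the recent thin matrix product structure of Alman and Vassilevska Williams.
\end{abstract}

\section{Introduction}

In \emph{2D orthogonal colored range counting}, the input is a set $P$ of $n$ points on the plane, each having one of $C$ colors. A query gives an axis-parallel rectangle and asks how many distinct colors occur in it. In database terms, this is a \texttt{COUNT DISTINCT} query with range conditions on two attributes.

Without colors, linear space and logarithmic query time suffice. With colors, the counts for two parts of a rectangle no longer add up, since the parts may share colors. Kaplan et al.~\cite{KRSV} showed that $n$ queries on $O(n)$ points can multiply two $\sqrt n\times\sqrt n$ Boolean matrices. Their reduction concerns running time rather than space, but it has made $\sqrt n$ the benchmark query time for small data structures. We ask how close to this benchmark one can get with $O(n)$ words.

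\paragraph*{Previous Work.}
Gupta et al.~\cite{GJS} obtained $O(\lg^2n)$ query time with $O(n^2\lg^2n)$ words, and the results of Munro et al.~\cite{MNT} improve this to $O((\lg n/\lg\lg n)^2)$ time and $O(n^2\lg n/\lg\lg n)$ words. Kaplan et al.~\cite{KRSV} gave a time-space tradeoff, whose smallest instance has $O(n\lg^4n)$ words and $O(\sqrt n\lg^8n)$ query time. Gao and He~\cite{GH} gave three better tradeoffs. Their smallest instances range from $O(n\lg^3n)$ words with $O(\sqrt n\lg^{5/2}n\lg\lg n)$ time to $O(n\lg n)$ words with $O(n^{1/2+\epsilon})$ time.

For linear space, Grossi and Vind~\cite{GV} achieved $O(n/\polylog n)$ query time, and Gao and He observed that $O(n^{3/4}\lg^\epsilon n)$ follows by combining \cite{KRSV} with \cite{CLP}. We know of no later improvement to these worst-case bounds.

\begin{table}[t]
\centering\small
\caption{Bounds for 2D orthogonal colored range counting. The upper part writes tradeoffs in terms of the query time $T$, and the lower part lists structures of near-linear size.}
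\label{tab}
\medskip
\begin{tabular}{l|l|l}
\hline
Source & Query Time & Space in Words\\ \hline
\cite{KRSV} & $O(T)$, $T\ge\lg^7n$ & $O(n\lg^4n+(n/T)^2\lg^{20}n)$\\
\cite{GH} & $O(T)$, $T\ge\lg^4n$ & $O(n\lg^3n+(n/T)^2\lg^8n\,(\lg\lg n)^2)$\\
Thm.~\ref{thm:main} & $O(T)$, $T\ge n^\epsilon$ & $O(n+(n/T)^2\lg^{3+\epsilon}n)$\\
Thm.~\ref{thm:small} & $O(T)$, $\lg^{c_0}n\le T\le n^{1/43}$ & $O(n^2/T^{2.14})$\\ \hline\hline
\cite{KRSV} & $O(\sqrt n\lg^8n)$ & $O(n\lg^4n)$\\
\cite{GH} & $O(\sqrt n\lg^{5/2}n\lg\lg n)$ & $O(n\lg^3n)$\\
\cite{GH} & $O(\sqrt n\lg^{4+\epsilon}n)$ & $O(n\lg^2n)$\\
\cite{GH} & $O(\sqrt n\lg^{5+\epsilon}n)$ & $O(n\lg^2n/\lg\lg n)$\\
\cite{GH} & $O(n^{1/2+\epsilon})$ & $O(n\lg n)$\\
\cite{KRSV,CLP} & $O(n^{3/4}\lg^\epsilon n)$ & $O(n)$\\
Thm.~\ref{thm:main} & $O(\sqrt n\lg^{3/2+\epsilon}n)$ & $O(n)$\\
Cor.~\ref{cor:few} & $O(\sqrt n\lg^{\epsilon}n)$, if $C\le\sqrt n\polylog n$ & $O(n)$\\ \hline
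\end{tabular}
\end{table}

\paragraph*{Our Results.}
On the word RAM, we obtain $O(T)$ worst-case query time with the following space costs (see Table~\ref{tab}):
\begin{itemize}
\item $O(n+(n/T)^2\lg^{3+\epsilon}n)$ words for any $T\ge n^\epsilon$. This gives linear space and $O(\sqrt n\lg^{3/2+\epsilon}n)$ query time.
\item $O(n^2/T^{2.14})$ words for $\lg^{c_0}n\le T\le n^{1/43}$.
\end{itemize}
Together they give the first space bound for all $T\ge\lg^{c_0}n$. The linear-space structure is both smaller and faster than all the near-linear structures of \cite{KRSV,GH}. Our preprocessing takes expected polynomial time, which we do not optimize.

The bound one would most like is linear space with $O(\sqrt n)$ query time. We fall short of it by a factor of $\lg^{3/2+\epsilon}n$, and we prove no lower bound. When $C\le\sqrt n\polylog n$, the remaining factor is only $\lg^\epsilon n$. For small $T$, the second result shows that $(n/T)^2$ is not the right space bound at all.

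From \cite{KRSV,GH} we take the general plan: split the query by horizontal lines, tabulate answers for pairs of canonical sets, and test the remaining colors one at a time. Those papers treat each side of the split by a three-dimensional stabbing structure. Our main new step is to classify each color that is \emph{absent} from the query by the two points that stop the rectangle from growing sideways. The only difficult case is that these points lie in opposite corners, and this case needs just a two-dimensional structure on each side.

Two known tools then finish the job. Function inversion~\cite{Hellman,FN}, used for implicit sets as in \cite{ACDI,McCauley}, lets us avoid storing the lists behind the tables. Packed fingerprints, in the spirit of Bille, Pagh and Pagh~\cite{BPP}, let us shrink the tables. The polynomial saving in the second result comes from the structure of Alman and Vassilevska Williams~\cite{AVW}; there, our contribution is only the reduction.

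\section{Preliminaries}

\paragraph*{Notation.}
Words have $\Theta(\lg n)$ bits, $[n]=\{1,\dots,n\}$, and $\polylog n$ means $\lg^{O(1)}n$. We assume that $n$ is large in terms of all fixed constants. After reduction to rank space, which adds $O(\lg n)$ to the query time, $P\subseteq[n]^2$ and no two points share a coordinate. A query is $Q=[a,b]\times[c,d]$ with integers $a\le b$ and $c\le d$ in $[n]$. We write $p.x$ and $p.y$ for the coordinates of $p$, and $n_\chi$ for the number of points of color $\chi$. A color is \emph{absent} if it does not occur in $Q$. It suffices to count the absent colors.

\paragraph*{Range Successor.}
Throughout, $\delta\in(0,1)$ is an arbitrarily small constant.

\begin{lemma}[\cite{NN}]\label{lem:succ}
A set of $m$ points in rank space can be stored in $O(m)$ words so that the leftmost point in a query rectangle can be found in $O(\lg^\delta m)$ time.
\end{lemma}

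Repeating the query reports the points in a rectangle in $O(\lg^\delta m)$ time each. We build this structure for each color and each of the four directions, together with linear-space predecessor structures~\cite{Willard} that convert coordinates to ranks within a color in $O(\lg\lg n)$ time. Thus $O(n)$ words support the following \emph{probe} in $O(\lg^\delta n)$ time: find the leftmost, rightmost, lowest or highest point of a given color in a given rectangle, if there is one.

\paragraph*{Searching in Implicit Sets.}
The next lemma is a form of the inversion scheme of Hellman~\cite{Hellman} and of Fiat and Naor~\cite{FN}. Aronov et al.~\cite{ACDI} prove statements of this kind with polynomial savings in space. We need polylogarithmic savings, so we include a proof.

\begin{lemma}\label{lem:index}
For all constants $\alpha,\kappa\ge1$ there is a constant $\beta\ge1$ with the following property. Let $N\le n^2$, and let $f$ be a function on $[N]$ with $O(\lg n)$-bit values that can be evaluated in $O(\lg^\alpha n)$ time. Then an index of $O(N/\lg^\kappa n+\lg^\beta n)$ words can, given $v$, compute $|f^{-1}(v)|$ in $O(\lg^\beta n)$ time and list $f^{-1}(v)$ in $O((1+|f^{-1}(v)|)\lg^\beta n)$ time.
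\end{lemma}

\begin{proof}
Pad $N$ to a power of two, and let $\sigma$ be the least power of two that is at least $\lg^\kappa n$. If $N<8\sigma^6$, a query can evaluate $f$ everywhere. Otherwise, sort the elements $e\in[N]$ by $(f(e),e)$, cut the order into $N/\sigma$ buckets of size $\sigma$, and store the first pair of each bucket. The bucket $g(e)$ of $e$ is then found by binary search. The set $f^{-1}(v)$ consists of a run of whole buckets and parts of at most two others. So it suffices to list a given bucket in polylogarithmic time.

Let $\ell=\sigma^2$ and $R=N/(8\sigma^6)$. Identify $[N]$ with a finite field, and the buckets with distinct field elements. A \emph{table} is built from a random polynomial $\varphi$ of degree less than $2\ell$ and $R$ \emph{chains} $e_1,\dots,e_\ell$. The starting elements $e_1$ are independent and uniform, and $e_{i+1}=\varphi(g(e_i))$. A chain is \emph{clean} if its $\ell$ buckets are distinct and occur in no other chain. The table stores $\varphi$ and, for each clean chain, the element $e_1$ under the search key $g(e_\ell)$.

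To search the table for bucket $y$, iterate $y\mapsto g(\varphi(y))$ for $\ell$ steps. Whenever the current bucket, including the initial one, is a search key, regenerate that chain. This finds every element of the bucket that lies on a clean chain, using $O(\ell^2)$ evaluations of $g$ and $\varphi$.

Let $U$ be the set of elements on no clean chain of the tables built so far, and suppose that $u=|U|/N\ge1/\sigma$. Reveal one or two chains of a new table step by step. Since $\varphi$ is $2\ell$-wise independent, each new element is uniform as long as no bucket has repeated. A repetition therefore has probability at most $2\ell^2\sigma/N$, and a given chain fails to be clean with probability at most $2R\ell^2\sigma/N=1/(4\sigma)$. For each $i$, the probability that the chain is clean and $e_i\in U$ is thus at least
\[
u\Bigl(1-\frac1{4\sigma}\Bigr)-\frac1{4\sigma}\ \ge\ \frac u2 .
\]
Clean chains are disjoint, so the table covers at least $R\ell u/2=|U|/(16\sigma^4)$ elements of $U$ in expectation. It never covers more than $R\ell$, so with probability $\Omega(1/\sigma)$ it covers at least $|U|/(32\sigma^4)$. We resample until it does.

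After $O(\sigma^4\lg\sigma)$ tables we have $|U|<N/\sigma$, and we store $U$ explicitly, sorted by bucket. The chains take $O(R\sigma^4\lg\sigma)=O(N/\sigma)$ words. The space for the polynomials, and the time to search all tables, are polylogarithmic with exponents depending only on $\alpha$ and $\kappa$.
\end{proof}

\begin{corollary}\label{cor:boxes}
Consider a list of $n\polylog n$ possibly empty boxes in $[n]^4$ with $O(\lg n)$-bit labels, in which each box and its label can be computed from its position in $\polylog n$ time. With $O(n)$ additional words, the boxes that have a given label and contain a given point can be counted in $\polylog n$ time.
\end{corollary}

\begin{proof}
As in \cite{ACDI}, partition each box into $O(\lg^4n)$ dyadic boxes. Apply Lemma~\ref{lem:index}, with $\kappa$ large enough, to the function that maps $(e,i)$ to the label of the $e$-th box and its $i$-th dyadic piece. A query point lies in $O(\lg^4n)$ dyadic boxes, and we add up the corresponding preimage sizes.
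\end{proof}

\section{A Framework Using Linear Space}\label{sec:frame}

Section~\ref{sec:decomp} reduces a query to counting boxes and counting certain pairs of gaps. Section~\ref{sec:pairs} shows how to count these pairs and derives a first linear-space solution.

\subsection{Decomposing a Query}\label{sec:decomp}

A \emph{band} is an interval of $y$-coordinates, partitioned from bottom to top into intervals $H_1,\dots,H_k$ called \emph{slabs}. In this subsection we consider only the $m$ points of a band and their colors. We assume that the query has $c\in H_s$ and $d\in H_t$ with $s<t$. The slabs strictly between $H_s$ and $H_t$ form the \emph{middle}, which may be empty.

The \emph{left blocker} of an absent color is its rightmost point in $(-\infty,a)\times[c,d]$, and its \emph{right blocker} is its leftmost point in $(b,\infty)\times[c,d]$. A missing blocker is replaced by a dummy at $x=-\infty$ or $x=+\infty$, which belongs to no slab. An absent color is
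\begin{itemize}
\item \emph{falling} if its left blocker is in $H_t$ and its right blocker is in $H_s$;
\item \emph{rising} if its left blocker is in $H_s$ and its right blocker is in $H_t$;
\item \emph{plain} otherwise.
\end{itemize}

\begin{lemma}\label{lem:plain}
For each $s<t$ there is a list of $3m$ possibly empty boxes such that the number of plain colors equals the number of boxes containing $(a,b,c,d)$. Each box can be computed from its position in the list with $O(1)$ probes.
\end{lemma}

\begin{proof}
A color $\chi$ is absent with blockers $p$ and $p'$ exactly when
\begin{enumerate}
\item[(i)] $p.x<a$ and $b<p'.x$;
\item[(ii)] $c\le q.y\le d$ for each non-dummy $q\in\{p,p'\}$; and
\item[(iii)] $(p.x,p'.x)\times[c,d]$ has no point of color $\chi$.
\end{enumerate}
Among the points of color $\chi$ with $x$-coordinate in $(p.x,p'.x)$, condition (iii) says that $c$ is above the highest one in $H_s$ and that $d$ is below the lowest one in $H_{s+1}\cup\dots\cup H_t$. So each triple $(\chi,p,p')$ gives a box, found with two probes. We must list, without repetition, a set of triples that contains those of all plain colors and none with one point in $H_s$ and the other in $H_t$.

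For a point $q$ in $H_s\cup\dots\cup H_t$, define an interval $V(q)$ as follows. Start with the middle. Add $\{y\in H_t:y\le q.y\}$ if $q$ is in $H_t$, and add $\{y\in H_s:y\ge q.y\}$ if $q$ is in $H_s$. On each side of $q$, pair $q$ with the horizontally nearest point of its color whose height is in $V(q)$, or with a dummy if there is none. This gives two triples per point, and none joins $H_s$ to $H_t$. A triple arises twice only if both its points are in the middle, and then we keep the copy made by the left point. We also list the triple with two dummies for each color, indexed by the leftmost point of that color in the band.

Suppose that a plain color has a non-dummy blocker. Then it has such a blocker $q$ for which the other blocker is a dummy or has height in $V(q)$. Indeed, if both blockers are points, then either one is in the middle and we let $q$ be the other, or both are in the same outer slab and we let $q$ be the one farther from the middle. Since $V(q)\subseteq[c,d]$, condition (iii) shows that the other blocker is the one paired with $q$ above. Hence the triple is listed.
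\end{proof}

Reflecting the $x$-axis exchanges rising and falling colors. We build a reflected copy of every structure below, and from now on count only falling colors.

Let $H$ be a slab and $y\in H$. Consider the points of one color in $H$ with height at most $y$. Each such point $p$, together with the $x$-coordinate $\rho$ of the next such point to its right ($\infty$ if there is none), forms an \emph{upper gap} $(p,\rho)$ that is \emph{alive at time} $y$. Its \emph{span} is $(p.x,\rho)$. Symmetrically, among the points of one color in $H$ with height at least $y$, each point $p'$ and the $x$-coordinate $\lambda$ of the previous point ($-\infty$ if there is none) form a \emph{lower gap} $(\lambda,p')$, alive at time $y$, with span $(\lambda,p'.x)$.

The times at which a gap is alive form an interval, its \emph{lifetime}. As $y$ sweeps upward through $H$, each point creates at most two upper gaps, one on each side, and a gap dies when a point of its color appears in its span or the slab ends. So there are at most $2m$ upper gaps. Each is identified by a point and a side, from which the gap and its lifetime can be computed with $O(1)$ probes. The same holds for lower gaps.

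An upper gap $(p,\rho)$ \emph{matches} a lower gap $(\lambda,p')$ of the same color in a lower slab if
\[
\lambda<p.x<p'.x<\rho
\]
and the slabs strictly between theirs have no point of this color with $x$-coordinate in $(p.x,p'.x)$. This relation does not depend on the query, and one probe tests it. We write $\mu(A,A')$ for the number of matching pairs in $A\times A'$. The query \emph{selects} the upper gaps alive at time $d$ with $p.x<a$, and the lower gaps alive at time $c$ with $p'.x>b$.

\begin{lemma}\label{lem:match}
Each falling color has exactly one matching pair of selected gaps, and no other color has one. In such a pair, both spans contain $[a,b]$. Whether a given selected gap belongs to such a pair can be decided with $O(1)$ probes.
\end{lemma}

\begin{proof}
Let a falling color have blockers $p$ and $p'$. Take the upper gap of $p$ alive at $d$ and the lower gap of $p'$ alive at $c$. They are selected by (i), and they match by (iii).

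Conversely, suppose that selected gaps $(p,\rho)$ and $(\lambda,p')$ match. They lie in $H_t$ and $H_s$, and (i) and (ii) hold. The upper gap, the matching condition and the lower gap give (iii) for $H_t$, the middle and $H_s$, respectively. So the color is falling with blockers $p$ and $p'$, and these blockers determine both gaps. To test a selected gap, we check that its color is absent, find the two blockers, and compare.
\end{proof}

\subsection{Counting Matching Pairs}\label{sec:pairs}

We organize a set of $m$ upper gaps in a \emph{cover} with integer parameters $(B,X,Y)$, where $B\ge2$ and $X$ divides $Y$. Lower gaps are handled symmetrically. Give each gap two \emph{events}, one just before its lifetime and one just after it, at distance less than $1/2$. Ties are broken by the identifiers of the gaps, so that all events have distinct times.

Sort the gaps by $p.x$, again breaking ties by identifier, and cut them into leaves of $Y$ gaps. Build a balanced $B$-ary tree on the leaves, with $L=O(1+\log_B\lceil m/Y\rceil)$ levels. For each node, partition the time axis into \emph{coarse blocks}, each containing $Y$ events of the gaps below the node. Partition each coarse block into \emph{fine blocks} containing $X$ of these events. The last leaf, and the last blocks of a node, may be smaller. For a block $J$ of either kind, define two sets of gaps below its node:
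\begin{itemize}
\item $E(J)$ consists of those with an event in $J$;
\item $K(J)$ consists of those that have one event before $J$ and the other after $J$.
\end{itemize}
There are $O(L\lceil m/Y\rceil)$ coarse blocks and $O(L\lceil m/X\rceil)$ fine blocks. The cover stores only the tree, the first gap of each leaf and the block boundaries, in $O(L\lceil m/X\rceil)$ words. The sets $E(J)$ and $K(J)$ are not stored.

The gaps with $p.x<a$ are those below at most $BL$ disjoint subtrees, together with some gaps of one further leaf. At the root of the $i$-th subtree, let $j_i\subseteq J_i$ be the fine and coarse blocks containing $d$. The sets $K(j_i)$ are disjoint and consist of selected gaps. We call the other selected gaps the \emph{fringe}; they are exactly the selected gaps in the sets $E(j_i)$ and in the further leaf. In a cover of lower gaps, define $j'_{i'}\subseteq J'_{i'}$ and the fringe in the same way.

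\begin{lemma}\label{lem:cover}
Let $G$ and $G'$ be sets of upper and lower gaps such that every matching pair of selected gaps has both or neither of its members in $G\cup G'$. Suppose that they have $(B,X,Y)$-covers with at most $L$ levels, and that $E(j)$ can be listed in $O(X\tau)$ time for each fine block $j$, where $\tau\ge\lg^\delta n$. Then the number of matching pairs of selected gaps in $G\times G'$ is
\begin{equation}\label{eq:sum}
\Phi+\sum_{i,i'}\mu\bigl(K(j_i),K(j'_{i'})\bigr),
\end{equation}
where $\Phi$ counts those with a fringe gap. The blocks and $\Phi$ can be computed in $O(BL\lg n+(BLX+Y)\tau)$ time.
\end{lemma}

\begin{proof}
The formula follows from the partition of the selected gaps, and the blocks are found by binary search. A leaf has at most $2Y/X$ fine blocks, so each fringe is obtained by listing $E(j)$ for at most $BL+2Y/X$ fine blocks and keeping the selected gaps. Using Lemma~\ref{lem:match}, we record the color of each fringe gap that belongs to a matching selected pair. A color has at most one such pair, so $\Phi$ is the number of distinct recorded colors. We count them by sorting, in $O(\lg\lg n)$ time per item~\cite{Han}.
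\end{proof}

We now assemble a first solution. Given $X$, build a binary range tree on the $y$-coordinates, halving until a node has at most $X$ points. A query within one leaf is answered by scanning the leaf and sorting the colors found. Every other query has $c$ and $d$ in different children of some node, which we regard as a band with two slabs.

An internal node with $m$ points stores its number of colors, $(2,X,X)$-covers of its upper and lower gaps, and the values $\mu(K(j),K(j'))$ for all pairs of blocks. As $m>X$, this takes $O((m\lg n/X)^2)$ words. The sum of $m^2$ over the nodes of depth $i$ is $O(n^2/2^i)$, so the total is $O((n\lg n/X)^2)$.

Everything else is implicit. We apply Corollary~\ref{cor:boxes} once, to the $O(n\lg n)$ boxes that Lemma~\ref{lem:plain} gives for all nodes, labeling each box with its node. To list the sets $E(j)$, consider the $O(n\lg^2n)$ tuples consisting of a level of the range tree, a gap on that level, one of its events, and a level of its cover. Map each tuple to the block containing the event on that level of the cover. Probes and binary searches evaluate this map in $\polylog n$ time. Lemma~\ref{lem:index} with $\kappa=2$ therefore gives $\tau=\polylog n$ in $O(n)$ words. Lemmas~\ref{lem:plain}--\ref{lem:cover} now count all absent colors of the node, and we obtain:

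\begin{theorem}\label{thm:slow}
There is a constant $\gamma$ such that, for every integer $X\ge1$, $n$ colored points on the plane can be stored in $O(n+(n\lg n/X)^2)$ words so that orthogonal colored range counting takes $O(X\lg^\gamma n)$ time.
\end{theorem}

\section{Two More Solutions with Better Tradeoffs}

The exponent $\gamma$ is large because of function inversion. We first remove its effect and shrink the tables. We then turn to small query times.

\subsection{Achieving $O(\sqrt n\lg^{3/2+\epsilon}n)$ Query Time}

Fix $\epsilon\in(0,1/4]$ and let $\delta=\epsilon/4$. We aim for query time $O(T)$ with $T\ge n^\epsilon$. We may assume that $T\le\sqrt n\lg^2n$, since the space bound we prove is already linear there. Set
\[
B=\lceil\lg^\delta n\rceil,\qquad X=\lceil T/\lg^{1+2\delta}n\rceil,\qquad Y=X\lceil\lg n\rceil,\qquad k=\lceil\lg^{2\gamma+2}n\rceil .
\]

\paragraph*{Reduction to One Band.}
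Divide the plane into $k$ horizontal slabs of $\Theta(n/k)$ points each, and likewise into $k$ vertical slabs. For each of these $2k$ point sets, build the structure of Theorem~\ref{thm:slow} with parameter $\lfloor T/\lg^\gamma n\rfloor$. A query inside one slab then takes $O(T)$ time, and the space is
\[
O\Bigl(n+k\Bigl(\frac{n\lg^{\gamma+1}n}{kT}\Bigr)^2\Bigr)=O(n+(n/T)^2).
\]

For all other queries, we use a single band with the $k$ horizontal slabs. Lemma~\ref{lem:plain} gives $O(k^2n)$ boxes, labeled by the pairs $(s,t)$. By Corollary~\ref{cor:boxes}, plain colors are counted in $\polylog n$ time with $O(n)$ words.

It remains to count falling colors. The interval $[a,b]$ now contains a boundary between vertical slabs, so by Lemma~\ref{lem:match} we may discard every gap whose span contains no such boundary. Upper gaps of one color that are alive together have disjoint spans. Hence at most $k$ upper gaps per color, and likewise at most $k$ lower gaps, are alive at any time.

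There are only $O(n)$ gaps, and we store them explicitly. With each cover we store the structure of Lemma~\ref{lem:succ} on its events, where an event is a point whose coordinates are the sorted position of its gap and its time. Listing $E(j)$ is then a range reporting query, so Lemma~\ref{lem:cover} applies with $\tau=\lg^\delta n$.

Let $\Pi$ be a polylogarithmic integer, to be fixed below. A color is \emph{heavy} if it has more than $n/(X\Pi)$ points, and \emph{light} otherwise. We count the two kinds separately.

\paragraph*{Heavy Colors.}
There are at most $X\Pi$ heavy colors, and few colors allow covers of constant height.

\begin{lemma}\label{lem:few}
Let $\lg n\le X\le n$, and fix a set of at most $X\Pi$ colors, where $\Pi=\polylog n$. For queries contained in no slab, the falling colors of this set can be counted in $O(X\lg^{2\delta}n)$ time using $O(n+(n/X)^2)$ words.
\end{lemma}

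\begin{proof}
At most $\Lambda=kX\Pi$ upper gaps of these colors are alive at any time. Cut the time axis into \emph{epochs} of $\Lambda$ events each, except possibly the last. For each epoch, build a $(B,X,X)$-cover of the gaps that have an event in it or extend over it. Each cover has at most $2\Lambda$ gaps, and the covers have $O(n)$ gaps in total. Each has $O(1+\log_B(k\Pi))=O(1)$ levels, so there are $O(n/X)$ blocks altogether. Do the same for lower gaps, and store $\mu(K(j),K(j'))$ for all $O((n/X)^2)$ pairs of blocks. A query applies Lemma~\ref{lem:cover} to the upper epoch containing $d$ and the lower epoch containing $c$, and reads $O(B^2)$ stored values.
\end{proof}

\paragraph*{Light Colors.}
Build one $(B,X,Y)$-cover for the upper gaps of light colors and one for their lower gaps. They have $L=O(\lg n/\lg\lg n)$ levels, so Lemma~\ref{lem:cover} finds $\Phi$ in $O(X\lg^{1+2\delta}n)=O(T)$ time.

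For the sum in \eqref{eq:sum} we avoid tabulating pairs of fine blocks. If a fine block $j$ lies in the coarse block $J$, then $K(J)\subseteq K(j)$, and $M(j)=K(j)\setminus K(J)$ is a subset of $E(J)$. For $j\subseteq J$ and $j'\subseteq J'$ we have
\begin{equation}\label{eq:split}
\begin{split}
\mu(K(j),K(j'))={}&\mu(K(j),K(J'))+\mu(K(J),K(j'))\\
&-\mu(K(J),K(J'))+\mu(M(j),M(j')).
\end{split}
\end{equation}
Each of the first three terms involves a coarse block. Tabulating them takes
\[
O\Bigl(\frac{L^2n^2}{XY}\Bigr)=O\bigl((n/X)^2\lg n\bigr)=O\bigl((n/T)^2\lg^{3+\epsilon}n\bigr)
\]
words. We compute the last term with fingerprints.

Give each light color an independent uniform \emph{fingerprint} in $[X\Pi]$, stored explicitly and inherited by its gaps. Consider the function that maps a gap, a level and an event to the coarse block containing that event on that level, paired with the fingerprint of the gap. If both events lie in one block, the second is mapped to a dummy value. This function has $O(n\lg n)$ arguments and is evaluated in $O(\lg n)$ time. So Lemma~\ref{lem:index} gives an $O(n)$-word index that lists the gaps of $E(J)$ with a given fingerprint, in $O(\lg^\beta n)$ time each. The constant $\beta$ is that for $\alpha=\kappa=1$ and does not depend on $\Pi$. We now set
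\[
Z=X/\lg^{\beta+4}n,\qquad \Pi=\lceil\lg^{\beta+8}n\rceil .
\]

A \emph{collision} of an upper coarse block $J$ and a lower coarse block $J'$ is a pair in $E(J)\times E(J')$ with equal fingerprints. Every matching pair in $M(j)\times M(j')$ is a collision. Call $(J,J')$ \emph{crowded} if it has more than $Z$ collisions.

\begin{lemma}\label{lem:crowded}
The fingerprints can be chosen so that there are $O((n/X)^2/\lg^2n)$ crowded pairs.
\end{lemma}

\begin{proof}
The number of pairs of an upper and a lower gap with the same light color is at most $\sum_{\chi\text{ light}}(2n_\chi)^2\le4n^2/(X\Pi)$. The expected number of pairs with different colors and equal fingerprints is also at most $4n^2/(X\Pi)$. Each gap lies in $E(J)$ for at most $2L$ coarse blocks. By Markov's inequality, with probability at least $1/2$ there are $O(L^2n^2/(X\Pi))$ collisions in total, and we resample until this holds. Dividing by $Z$ gives the bound.
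\end{proof}

We keep a sorted list of the crowded pairs. For each, we store $\mu(M(j),M(j'))$ for all $(Y/X)^2=O(\lg^2n)$ pairs of fine blocks inside it. This takes $O((n/X)^2)$ words.

The other pairs have few collisions, and the next lemma locates them without examining gaps one by one. Let $F(J)$ be the set of fingerprints occurring in $E(J)$.

\begin{lemma}\label{lem:packed}
The sets $F(J)$ of all coarse blocks can be stored in $O(n)$ words so that the following holds. Suppose that we are given at most $r=BL$ upper blocks $J_i$, at most $r$ lower blocks $J'_{i'}$, and a set $\Gamma$ of index pairs. Then all triples $(i,i',z)$ with $(i,i')\in\Gamma$ and $z\in F(J_i)\cap F(J'_{i'})$ can be listed in $O(B^2X\lg n+n^\epsilon)$ time plus $O(1)$ time per triple.
\end{lemma}

\begin{proof}
Cut $[X\Pi]$ into $X$ ranges of $\Pi$ values. Encode $F(J)$ as a string that gives, for each range in turn, the offsets of its elements in increasing order and then a separator. The string has at most $Y+X$ symbols of $O(\lg\lg n)$ bits. As there are $O(Ln/Y)$ coarse blocks, the strings take $O(nL\lg\lg n)=O(n\lg n)$ bits in total.

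A query makes three kinds of passes.
\begin{enumerate}
\item Tag each offset with the index of its block and with whether the block is upper or lower. A symbol still has $\eta=O(\lg\lg n)$ bits.
\item Merge the strings two at a time, in $\lceil\lg2r\rceil$ rounds. Within a range, order the symbols by offset, with upper symbols first in case of a tie. When both strings reach a separator, write it once.
\item Divide the upper indices into $O(B)$ groups of at most $(\epsilon/4)\lg n$ indices, and scan the merged string once per group. Maintain the current offset and the set $S$ of indices of the group seen with that offset in the current range. On reading a lower symbol with index $i'$, report every $i\in S$ with $(i,i')\in\Gamma$.
\end{enumerate}
These passes report each required triple exactly once; the value $z$ is given by the offset and the number of separators read so far.

Apart from this count, each pass is a finite automaton with a state of at most $(\epsilon/4)\lg n+O(\lg\lg n)$ bits. It reads at most two strings from left to right, and each step consumes at least one symbol and writes at most one. Let $\theta=\lfloor(\epsilon/4)\lg n/\eta\rfloor$. We tabulate the effect of $\theta$ steps as a function of the state and the next $\theta$ symbols of each input. An entry gives the new state, the head movements, the packed output and the number of separators read. It also lists the reports, each with the number of separators that precede it.

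A table has $n^{3\epsilon/4}\polylog n$ entries and there are $\polylog n$ automata. So all tables, including those that depend on $\Gamma$, can be built during the query in $O(n^\epsilon)$ time. The passes process $O(rY(\lg r+B))=O(B^2LY)$ symbols. Since $\theta=\Omega(\lg n/\lg\lg n)=\Omega(L)$, they take $O(B^2Y)=O(B^2X\lg n)$ time, apart from the reports.
\end{proof}

To finish the query, let $\Gamma$ consist of the $(i,i')$ for which $(J_i,J'_{i'})$ is not crowded. For the other pairs, the last term of \eqref{eq:split} is stored. Apply Lemma~\ref{lem:packed}, and for each triple $(i,i',z)$ use the index to list the gaps with fingerprint $z$ in $E(J_i)$ and in $E(J'_{i'})$. Both lists are nonempty, so their total length is at most twice the number of collisions they produce. For each collision, test in $O(\lg n)$ time whether it lies in $M(j_i)\times M(j'_{i'})$ and whether it matches. There are at most $r^2Z\le Z\lg^4n$ collisions, so this takes $O(Z\lg^{\beta+4}n)=O(X)$ time.

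We have now evaluated \eqref{eq:sum} in $O(B^2X\lg n+n^\epsilon)=O(T)$ time. The heavy colors, the plain colors and all table lookups also take $O(T)$ time. Adding up the space costs gives our main result.

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$ and every $T\ge n^\epsilon$, $n$ colored points on the plane can be stored in $O(n+(n/T)^2\lg^{3+\epsilon}n)$ words so that orthogonal colored range counting takes $O(T)$ time. In particular, $O(n)$ words suffice for $O(\sqrt n\lg^{3/2+\epsilon}n)$ query time.
\end{theorem}

When $C$ is small, we can perform the reduction to one band with $T=\sqrt n$ and apply Lemma~\ref{lem:few} to all colors with $X=\lceil\sqrt n\rceil$.

\begin{corollary}\label{cor:few}
If $C\le\sqrt n\polylog n$, then $O(n)$ words suffice for $O(\sqrt n\lg^\epsilon n)$ query time, for every constant $\epsilon>0$.
\end{corollary}

\subsection{Achieving Space below $(n/T)^2$}

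For small $T$, the tables can be replaced by the following structure.

\begin{lemma}[{\cite[Theorem 3]{AVW}}]\label{lem:thin}
Let $N\ge D^{18}$. An $N\times D$ and a $D\times N$ integer matrix, with entries of absolute value $N^{O(1)}$, can be preprocessed deterministically in $O(N^2/D^{0.063})$ time so that any entry of their product can be computed in $O(D^{0.437})$ time.
\end{lemma}

The preprocessing time also bounds the space. We further use the first structure of Gao and He~\cite[Section 3.2]{GH}, which has the following form for a parameter $X$. It consists of $O(n\lg^3n)$ words and a collection of matrices with $O(n\lg^3n/X)$ rows and columns in total. Each row and column represents a set of colors, and each entry is the size of the intersection of the two sets. A query reads $O(\lg^4n)$ entries and spends $O(\lg^4n+X\lg^2n\lg\lg n)$ further time.

Let $\lg^{c_0}n\le T\le n^{1/43}$ for a sufficiently large constant $c_0$, and set
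\[
X=\lfloor T/\lg^3n\rfloor,\qquad D=\lfloor(T/\lg^4n)^{1/0.437}\rfloor .
\]

First consider the colors with at most $n/D$ points. As in \cite{KRSV}, the queries from which such a color $\chi$ is absent form $O(n_\chi^2)$ disjoint boxes. Indeed, a pair of blockers that are not both dummies gives one box, because condition (iii) in the proof of Lemma~\ref{lem:plain} can be split at the height of a blocker. Two dummies give $n_\chi+1$ boxes, one for each interval between consecutive heights of the color. This makes $O(n^2/D)$ boxes in total. We cut them into dyadic boxes and keep these, with multiplicities, in a sorted list. This takes $O(n^2\lg^4n/D)$ words and counts the absent colors in $O(\lg^5n)$ time.

Fewer than $D$ colors remain. Build the structure of Gao and He on their points, but do not store its matrices. Instead, write the color sets of all rows and of all columns as $0/1$ vectors of length $D$. After padding, they form an $N\times D$ and a $D\times N$ matrix with $N=\Theta(n\lg^3n/X)$, and every entry that a query needs is an entry of their product. We have $N\ge n/T\ge T^{42}\ge D^{18}$, so Lemma~\ref{lem:thin} applies.

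The query time is $O(D^{0.437}\lg^4n+X\lg^2n\lg\lg n+\lg^5n)=O(T)$. Since $0.063/0.437>0.144$ and $1/0.437>2.28$, the space is
\[
O\Bigl(n\lg^3n+\frac{n^2\lg^4n}{D}+\frac{N^2}{D^{0.063}}\Bigr)\le\frac{n^2\polylog n}{T^{2.144}} .
\]
For $c_0$ large enough, $T^{0.004}$ absorbs the polylogarithmic factor. This proves:

\begin{theorem}\label{thm:small}
There is a constant $c_0$ such that, for $\lg^{c_0}n\le T\le n^{1/43}$, $n$ colored points on the plane can be stored in $O(n^2/T^{2.14})$ words so that orthogonal colored range counting takes $O(T)$ time.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AVW} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{ACDI} B.~Aronov, J.~Cardinal, J.~Dallant, and J.~Iacono. A general technique for searching in implicit sets via function inversion. In \emph{SOSA}, 2024. arXiv:2311.12471.

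\bibitem{BPP} P.~Bille, A.~Pagh, and R.~Pagh. Fast evaluation of union-intersection expressions. In \emph{ISAAC}, 2007.

\bibitem{CLP} T.~M. Chan, K.~G. Larsen, and M.~P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. In \emph{SoCG}, pages 1--10, 2011.

\bibitem{FN} A.~Fiat and M.~Naor. Rigorous time/space trade-offs for inverting functions. \emph{SIAM J. Comput.}, 29(3):790--803, 1999.

\bibitem{GH} Y.~Gao and M.~He. Space efficient two-dimensional orthogonal colored range counting. In \emph{ESA}, LIPIcs 204, pages 46:1--46:17, 2021. arXiv:2107.02787.

\bibitem{GV} R.~Grossi and S.~Vind. Colored range searching in linear space. In \emph{SWAT}, pages 229--240, 2014.

\bibitem{GJS} P.~Gupta, R.~Janardan, and M.~Smid. Further results on generalized intersection searching problems: counting, reporting, and dynamization. \emph{J. Algorithms}, 19(2):282--317, 1995.

\bibitem{Han} Y.~Han. Deterministic sorting in $O(n\log\log n)$ time and linear space. In \emph{STOC}, pages 602--608, 2002.

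\bibitem{Hellman} M.~E. Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans. Inform. Theory}, 26(4):401--406, 1980.

\bibitem{KRSV} H.~Kaplan, N.~Rubin, M.~Sharir, and E.~Verbin. Efficient colored orthogonal range counting. \emph{SIAM J. Comput.}, 38(3):982--1011, 2008.

\bibitem{McCauley} S.~McCauley. Improved space-efficient approximate nearest neighbor search using function inversion. arXiv:2407.02468, 2024.

\bibitem{MNT} J.~I. Munro, Y.~Nekrich, and S.~V. Thankachan. Range counting with distinct constraints. In \emph{CCCG}, pages 83--88, 2015.

\bibitem{NN} Y.~Nekrich and G.~Navarro. Sorted range reporting. In \emph{SWAT}, pages 271--282, 2012.

\bibitem{Willard} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Inform. Process. Lett.}, 17(2):81--84, 1983.

\end{thebibliography}

\end{document}
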